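\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\dc}{\mathrm{d^c}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\sC}{\mathsf{c}}

\title{Rigidity of holomorphic discs\\ subordinate to Green currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an endomorphism of the projective plane with Green current $T$. We show that all discs subordinate to $T$ are Fatou discs, and that no part of $T\wedge T$ is a geometric intersection, unless $f$ has equal Lyapunov exponents and is a Latt\`es map or preserves a web. The same rigidity holds for closed currents dominated by $T$ with vanishing self-intersection.
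\end{abstract}

\maketitle

\section{Introduction}

An endomorphism $f$ of $\Pb^2$ of degree $d\ge2$ has two canonical invariant objects, the \emph{Green current} $T$ and the \emph{equilibrium measure} $\mu=T\wedge T$. Their supports $J_1\supset J_2$ are the Julia sets of $f$. A basic problem, going back to Forn\ae ss and Sibony \cite{FS95}, is to describe $T$ by means of holomorphic discs and to understand the dynamics along them. The model is the work of Bedford, Lyubich and Smillie on H\'enon maps \cite{BLS93}: the Green currents are made of discs, and the equilibrium measure is obtained by intersecting these discs. See \cite{Duj22} for a survey.

For endomorphisms, most results concern $J_1\setminus J_2$. There $T\wedge T$ vanishes, so the discs of $T$ cannot cross, and the iterates of $f$ form a normal family along them. Discs with the latter property are called \emph{Fatou discs}. The current $T$ is laminar in the basin of infinity of polynomial endomorphisms \cite{BJ00}, and outside $J_2$ for post-critically finite maps \cite{dT05}. Dujardin proved that Fatou directions always exist \cite{Duj12}, although laminarity can fail \cite{Duj16}.

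On $J_2$, two opposite behaviours are known. For Latt\`es maps and for symmetric squares of rational maps, the discs of $T$ run through $J_2$ and their crossings produce $\mu$. For the power map, whose Green current is Demailly's extremal current \cite{Dem82}, they stop at $J_2$, and the self-intersection is not geometric, see \cite{Duj04} for this and related examples. To our knowledge, it was not known which behaviour is the rule. We prove that the first one forces an algebraic structure.

\medskip

A current is \emph{uniformly woven} if it is locally an integral of currents of integration on curves, which are allowed to intersect. A disc is \emph{subordinate} to $T$ if it belongs to the support of such a family whose integral is dominated by $T$, see Section \ref{weaves}.

Let $\pi:Z\to\Pb^2$ be the projectivized tangent bundle, and $F$ the rational self-map of $Z$ induced by $Df$. A \emph{web} is an algebraic surface $Y\subset Z$ whose components all dominate $\Pb^2$ and which has at least two points over a generic point. We say that $f$ \emph{preserves} it if $F(Y)=Y$. Finally, $\lambda_1\ge\lambda_2$ are the Lyapunov exponents of $\mu$. Our first result reads as follows.

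\begin{thm}\label{main1}
Let $f$ be an endomorphism of $\Pb^2$ of degree $d\ge2$. Suppose that on some open set there is a uniformly woven current $S$ with $S\le T$ and $S\wedge T\neq0$. Then $\lambda_1=\lambda_2$, and $f$ is a Latt\`es map or preserves a web.
\end{thm}

Our second result makes no geometric assumption on $S$. Recall that a current with continuous potentials and vanishing self-intersection need not contain any disc \cite{Duj10}.

\begin{thm}\label{main2}
The conclusion of Theorem \ref{main1} also holds if on some open set there is a positive closed current $S$ with $S\le T$, $S\wedge S=0$ and $S\wedge T\ne0$.
\end{thm}

The endomorphisms preserving a web form a short list of special families, obtained by Favre and Pereira \cite{FP15} after work of Dabija and Jonsson \cite{DJ10}. Apart from these and Latt\`es maps, the picture known outside $J_2$ thus holds on all of $\Pb^2$.

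\begin{cor}\label{main3}
Suppose that $\lambda_1>\lambda_2$, or that $f$ is not a Latt\`es map and preserves no web. Then:
\begin{enumerate}
\item[(i)] every disc subordinate to $T$ is a Fatou disc;
\item[(ii)] two discs subordinate to $T$ have no isolated intersection;
\item[(iii)] on an open set meeting $J_2$, the current $T$ is neither uniformly woven nor a countable sum of positive closed currents with vanishing self-intersection.
\end{enumerate}
\end{cor}

Both alternatives in the theorems occur. The Green current of a Latt\`es map is a constant K\"ahler form in suitable local coordinates. That of the symmetric square of a rational map is an average of lines tangent to a conic. We do not determine which maps in the list of \cite{FP15} satisfy our hypotheses. Not all of them do, as the power map shows.

The closest rigidity results that we know are the characterization of Latt\`es maps by Berteloot and Dupont \cite{BD05}, and Tapiero's construction of an invariant foliation from a product structure of $\mu$ \cite{Tap24}. Both assume that $\mu$ is absolutely continuous in some direction. Our hypotheses involve no such regularity.

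\medskip

\noindent\textbf{Main idea.} Currents dominated by $T$ have equicontinuous potentials, so their intersections pass to the limit. We use this to show that a family of discs meeting $\mu$ must cross its own preimages, and that almost all these crossings are transverse. Hence the discs cannot follow an invariant line field, and a dimension count gives $\lambda_1=\lambda_2$. The directions of the discs then define an invariant family of measures on the fibres of $Z$. If these measures are absolutely continuous, a count of tubes shows that the exponents are minimal. Otherwise they determine finitely many invariant directions, which we prove to be algebraic. For Theorem \ref{main2}, the H\"older continuity of the potentials shows that $S$ is almost disjoint from its small translates. After a blow-up it is exactly so, and this produces discs.

\medskip

\noindent\textbf{Outline of the paper.} Section \ref{prel} collects the tools. Section \ref{dom} deals with intersections of currents dominated by $T$ and proves the equality of the exponents. Theorem \ref{main1} is proved in Section \ref{woven}, and Theorem \ref{main2} and Corollary \ref{main3} in Section \ref{isot}.

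\medskip

\noindent\textbf{Notations.} We denote by $\omega$ the Fubini--Study form of mass $1$ and by $\D$ the unit disc. Currents have bidegree $(1,1)$, and $S\le T$ means that $T-S$ is positive. We write $\lesssim$ for an inequality up to a constant, and we set $\beta:=\log d/\lambda_1$.

\section{Preliminaries on Green currents}\label{prel}

\subsection{Potentials and exponents}

We refer to \cite{DS10} for the following facts. We have $T=\omega+\ddc g$ with $g$ H\"older-continuous, and $f^*T=f_*T=dT$. The letter $G$ will denote a local potential of $T$. The measure $\mu$ is mixing, satisfies $f^*\mu=d^2\mu$, gives no mass to local analytic subsets, and integrates the logarithm of the Jacobian of $f$. We will also use three deeper results.

\begin{thm}\label{known}
\begin{enumerate}
\item[(i)] \cite{BrD99,BD05,Dup06} We have $\lambda_2\ge\frac12\log d$. If $\lambda_1=\frac12\log d$, then $f$ is a Latt\`es map.
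\item[(ii)] \cite[Theorem A]{Dup11} For $\mu$-almost every $x$ we have
$$\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\ge\frac{\log d}{\lambda_1}+\frac{\log d}{\lambda_2}.$$
\item[(iii)] \cite{Led86}, \cite[Theorem 7.2]{Via14} If $\lambda_1=\lambda_2$ and $m$ is an $F$-invariant probability measure with $\pi_*m=\mu$, its disintegration satisfies $(D_xf)_*m_x=m_{f(x)}$ almost everywhere.
\end{enumerate}
\end{thm}

The next lemma is the elementary case of the domination principle of \cite{DNV18}.

\begin{lm}\label{holder}
Let $0\le\ddc u\le T$ on a ball. Then $u$ is locally H\"older-continuous, with exponent independent of $u$ and constants depending only on $\|u\|_{L^1}$.
\end{lm}

\begin{proof}
Both $u$ and $G-u$ are plurisubharmonic, so $u$ is locally bounded in terms of $\|u\|_{L^1}$. Let $\alpha\le1$ be a H\"older exponent of $G$, and let $M_r$ denote means over balls of radius $r$. We have $M_ru-u\le M_rG-G\lesssim r^\alpha$. If $|x-y|\le r^2$, then $u(y)\le M_ru(y)\le M_ru(x)+Cr\le u(x)+C'r^\alpha$.
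\end{proof}

\begin{lm}\label{normal}
There are $\ep_0,A>0$ such that every holomorphic map $\varphi:\D\to\Pb^2$ for which $\varphi^*T$ has mass at most $\ep_0$ satisfies $\|\varphi'(0)\|\le A$.
\end{lm}

\begin{proof}
Otherwise Brody's lemma gives a non-constant $\varphi:\C\to\Pb^2$ with $\varphi^*T=0$. Then $g\circ\varphi$ is bounded and superharmonic, hence constant. So $\varphi^*\omega=0$, which is absurd.
\end{proof}

\begin{lm}\label{slices}
For $\mu$-almost every $x$, and every smooth curve $\Gamma$ through $x$ whose tangent vector at $x$ has Lyapunov exponent $\lambda_1$, we have $(T\wedge[\Gamma])(B(x,r))=r^{\beta+o(1)}$ as $r\to0$.
\end{lm}

\begin{proof}
Let $\gamma$ parametrize $\Gamma$, with $\gamma(0)=x$, so that $(f^n\circ\gamma)^*T=d^n\gamma^*T$. By Lemma \ref{normal}, the disc of radius $2A/\|(f^n\circ\gamma)'(0)\|=e^{-n\lambda_1+o(n)}$ has $\gamma^*T$-mass at least $\ep_0d^{-n}$. This is the lower bound.

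Given $\ep>0$, the function $\log^+\sup_{B(\cdot,\rho)}\|Df^l\|$ has integral less than $l(\lambda_1+\ep/2)$ for some large $l$ and small $\rho$. Birkhoff's theorem then shows that the diameter of $f^n\big(B(x,2e^{-n(\lambda_1+\ep)})\big)$ tends to $0$. By the Chern--Levine--Nirenberg inequality, $B(x,e^{-n(\lambda_1+\ep)})$ has $T\wedge[\Gamma]$-mass $O(d^{-n})$.
\end{proof}

\subsection{Inverse branches}

Let $\hat\mu$ be the natural extension of $\mu$. It is a mixing measure on the space of backward orbits $\hat x=(x_{-n})_{n\ge0}$. Fix $\eta:=\lambda_2/100$. We recall the normal forms of Berteloot, Dupont and Molino \cite{BDM08}, see also \cite[Section 3]{Dup11}.

\begin{thm}\label{bdm}
For $\hat\mu$-almost every $\hat x$ there are $\rho,C>0$, depending measurably on $\hat x$, with the following properties.
\begin{enumerate}
\item[(i)] The inverse branch $h_n$ of $f^n$ sending $x_0$ to $x_{-n}$ is defined on $B(x_0,\rho)$.
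\item[(ii)] There are holomorphic charts $\psi_n:B(x_{-n},\rho e^{-n\eta})\to\C^2$, centred at $x_{-n}$ and bi-Lipschitz with constant $Ce^{n\eta}$, such that $\psi_n\circ h_n=R_n\circ\psi_0$ for a polynomial automorphism $R_n$.
\item[(iii)] The maps $R_n^{\pm1}$ have degree at most $\lambda_1/\lambda_2$. The coefficients of $R_n$ and $R_n^{-1}$ are bounded by $Ce^{-n(\lambda_2-\eta)}$ and $Ce^{n(\lambda_1+\eta)}$ respectively, and $\|D_0R_n^{-1}\|\ge C^{-1}e^{n(\lambda_1-\eta)}$.
\end{enumerate}
\end{thm}

Cauchy's estimates give
\begin{equation}\label{cauchy}
D_{h_n(y)}\psi_n=D_{x_{-n}}\psi_n+O\big(e^{-n(\lambda_2-4\eta)}\big)\qquad\text{for }y\in B(x_0,\rho/2).
\end{equation}
A \emph{Pesin set} is a compact set of backward orbits on which $\rho$ and $C$ can be taken constant. Such sets have measure arbitrarily close to $1$. Distinct inverse branches of $f^n$ on a ball have disjoint images, and each of them multiplies $\mu$ by $d^{-2n}$.

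\subsection{Weaves}\label{weaves}

Let $\cA$ be the compact set of holomorphic functions $a$ on $\D$ with $|a|\le1/2$, and let $\Gamma_a\subset\D^2$ be the graph $\{w=a(z)\}$. A \emph{weave} is an open set $U\subset\Pb^2$, identified with $\D^2$, together with a finite measure $\nu$ on $\cA$ such that
$$S_\nu:=\int[\Gamma_a]\,\di\nu(a)\le T\quad\text{on }U.$$
The measure $\nu$ has no atoms, since $T$ does not charge curves. The discs \emph{subordinate} to $T$ are the graphs $\Gamma_a$ with $a$ in the support of some weave.

Set $\sigma_a:=T\wedge[\Gamma_a]$. This measure depends continuously on $a$. As $G$ is H\"older-continuous, there is $\alpha>0$ such that, locally uniformly,
\begin{equation}\label{frostman}
\sigma_a(B(x,r))\lesssim r^\alpha.
\end{equation}
We define a measure on pairs $(a,x)$ by $\Sigma:=\int\delta_a\otimes\sigma_a\,\di\nu(a)$. It projects to $S_\nu\wedge T\le\mu$. Its image $m_\nu$ in $Z$ under $(a,x)\mapsto T_x\Gamma_a$ is the \emph{direction measure} of the weave. We say that the weave is \emph{active} if $\Sigma\ne0$.

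For any curve $V$, the measure $T\wedge[V]$ has no atoms, so it is carried by the smooth points of $V$. A countable family of bidiscs is enough to write all germs of smooth curves as graphs. Therefore the hypothesis of Theorem \ref{main1} means that an active weave exists.

\section{Currents dominated by the Green current}\label{dom}

\subsection{A mixing property}

The proof of the following lemma combines a classical Cauchy--Schwarz argument, see \cite{DS10}, with the uniqueness argument of B\l ocki \cite{Blo03}.

\begin{lm}\label{mixing}
Let $S,S'\le T$ be positive closed currents on open sets $U,U'$, and let $\chi,\chi'$ be test functions on $U,U'$. Then
$$d^{-n}\int\chi\,(\chi'\circ f^n)\,S\wedge(f^n)^*S'\longrightarrow\Big(\int\chi\,S\wedge T\Big)\Big(\int\chi'\,S'\wedge T\Big).$$
\end{lm}

\begin{proof}
We may assume that $0\le\chi\le1$ and that $U'$ is a small ball. Put $c:=\int\chi S\wedge T$ and $S_n:=d^{-n}(f^n)_*(\chi S)$, so that $0\le S_n\le T$. The mass of $\ddc S_n$ is $O(d^{-n})$. For a smooth $(1,0)$-form $\gamma$ we have
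$$|\langle\di S_n,\gamma\rangle|\le d^{-n}\Big(\int i\partial\chi\wedge\bar\partial\chi\wedge T\Big)^{1/2}\Big(\int(f^n)^*(i\gamma\wedge\bar\gamma)\wedge T\Big)^{1/2}\lesssim d^{-n/2}\|\gamma\|_\infty.$$
So any limit value $S_\infty$ is closed. If $v$ is continuous and plurisubharmonic on $U'$, these mass estimates give, along the corresponding subsequence,
\begin{equation}\label{pair}
d^{-n}\int\chi\,(\chi'\circ f^n)\,S\wedge\ddc(v\circ f^n)=\langle\ddc(\chi'S_n),v\rangle\longrightarrow\int\chi'\,\ddc v\wedge S_\infty.
\end{equation}
For $v=G$, the left hand side tends to $c\int\chi'\di\mu$, because $\mu$ is mixing and $S\wedge T\le\mu$. Hence $S_\infty\wedge T=c\mu$.

Write $S_\infty-cT=\ddc u$. The function $u$ is continuous by Lemma \ref{holder}, and $\ddc u\wedge T=0$. Thus $\int\di u\wedge\dc u\wedge T=0$, and
$$\int\di u\wedge\dc u\wedge\omega=-\int\di u\wedge\dc u\wedge\ddc g=-\int\di u\wedge\dc g\wedge(S_\infty-cT).$$
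The last integral vanishes by the Cauchy--Schwarz inequality, since $S_\infty\le T$. So $u$ is constant and $S_\infty=cT$. It remains to apply \eqref{pair} to a potential of $S'$.
\end{proof}

Fix a weave. We count the intersections of its discs with their preimages by the measure
$$I_n:=d^{-n}\iint\delta_a\otimes\delta_b\otimes\big([\Gamma_a]\wedge(f^n)^*[\Gamma_b]\big)\,\di\nu(a)\,\di\nu(b)$$
on triples $(a,b,x)$. For each $a$, the intersection is proper for all but countably many $b$.

\begin{prop}\label{plaquemix}
For all Borel sets $E,E'$ of pairs we have
$$I_n\big\{(a,b,x)\mid(a,x)\in E,\ (b,f^n(x))\in E'\big\}\longrightarrow\Sigma(E)\,\Sigma(E').$$
Moreover, the images of $I_n$ under $(a,x)$ and under $(b,f^n(x))$ are at most $\Sigma$.
\end{prop}

\begin{proof}
The second assertion follows from
$$d^{-n}[\Gamma_a]\wedge(f^n)^*S_\nu\le\sigma_a\qquad\text{and}\qquad d^{-n}(f^n)_*\big(T\wedge(f^n)^*[\Gamma_b]\big)=\sigma_b.$$
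For functions of the form $\theta(a)\chi(x)$, with $0\le\theta\le1$ and $\chi$ a test function, the convergence is Lemma \ref{mixing} applied to the currents $S_{\theta\nu}$. These functions span a dense subspace of $L^1(\Sigma)$. By the second assertion, the convergence extends to bounded Borel functions.
\end{proof}

\subsection{Tangencies}

For laminations, the following fact is due to Bedford, Lyubich and Smillie \cite{BLS93}. Our discs may intersect, so we need another argument.

\begin{lm}\label{tangency}
Let $\nu,\nu'$ be weaves on the same bidisc. For $\nu\otimes\nu'$-almost every $(a,b)$, all the intersections of $\Gamma_a$ and $\Gamma_b$ are transverse.
\end{lm}

\begin{proof}
Suppose not. We cut the set of bad pairs into countably many pieces, and we replace $\D$ by a suitable relatively compact disc, rescaled to unit size. We obtain $l\ge2$, $M\ge1$ and a set $\mathcal P$ of pairs, of positive measure, for which
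$$b-a=(z-z_{ab})^l\varphi_{ab}\ \text{ on }\D,\qquad|z_{ab}|<1/4,\qquad M^{-1}\le|\varphi_{ab}|\le M.$$
Put $\mathcal P_a:=\{b\mid(a,b)\in\mathcal P\}$. We apply Lusin's theorem to $a\mapsto\mathbf 1_{\mathcal P_a}\in L^1(\nu')$. As $\nu$ has no atoms, we find $a$, a sequence $a_j\to a$ with $a_j\ne a$, and $c>0$ such that $\nu'(\mathcal P_a\cap\mathcal P_{a_j})\ge c$. Put $\ep_j:=\max_{|z|\le3/4}|a_j-a|$.

Take $b\in\mathcal P_a\cap\mathcal P_{a_j}$, and write $z_1:=z_{ab}$ and $z_2:=z_{a_jb}$. We have
$$a_j-a=\big((z-z_1)k_1\big)^l-\big((z-z_2)k_2\big)^l,$$
where $k_1,k_2$ are $l$-th roots of $\varphi_{ab},\varphi_{a_jb}$. Evaluating at $z_1$ gives $|z_1-z_2|\lesssim\ep_j^{1/l}$. Since $l\ge2$, we can choose the root $k_2$ so that $|k_1(z_1)-k_2(z_1)|\gtrsim1$. At $z_1$, the function $(z-z_1)k_1-(z-z_2)k_2$ then has value $O(\ep_j^{1/l})$ and derivative bounded away from $0$. By Rouch\'e's theorem it has a zero at distance $O(\ep_j^{1/l})$ from $z_1$, and this is a zero of $a_j-a$.

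By Jensen's formula, $a_j-a$ has $O(|\log\ep_j|)$ zeros in $\{|z|\le1/2\}$. So $z_{ab}$ lies in a union of $O(|\log\ep_j|)$ discs of radius $O(\ep_j^{1/l})$ which does not depend on $b$. As $S_{\nu'}\wedge[\Gamma_a]\le\sigma_a$, inequality \eqref{frostman} gives $c\lesssim\ep_j^{\alpha/l}|\log\ep_j|$. This is false for large $j$.
\end{proof}

An \emph{invariant line field} is a Borel section $L$ of $Z$ with $D_xf(L(x))=L(f(x))$ for $\mu$-almost every $x$.

\begin{cor}\label{noline}
For $I_n$-almost every $(a,b,x)$, the curves $\Gamma_a$ and $f^{-n}(\Gamma_b)$ are smooth and transverse at $x$. The direction measure of a weave gives no mass to the graph of an invariant line field.
\end{cor}

\begin{proof}
Almost every $x$ is not critical for $f^n$. Near a point of tangency, both curves are graphs in one of countably many small bidiscs on which $f^n$ is injective. There they belong to weaves dominated by $S_\nu$ and by $d^{-n}(f^n)^*S_\nu\le T$, so Lemma \ref{tangency} applies.

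Let $L$ be invariant, and suppose that $E:=\{(a,x)\mid T_x\Gamma_a=L(x)\}$ has positive measure. By Proposition \ref{plaquemix}, for large $n$ a set of triples of positive $I_n$-measure has both $(a,x)$ and $(b,f^n(x))$ in $E$. Almost all these triples are tangencies, a contradiction.
\end{proof}

\subsection{Lyapunov exponents}

\begin{prop}\label{equal}
If an active weave exists, then $\lambda_1=\lambda_2$, and $\mu(B(x,r))=r^{2\beta+o(1)}$ for $\mu$-almost every $x$.
\end{prop}

\begin{proof}
By Proposition \ref{plaquemix} and Corollary \ref{noline}, there are $n$ and $a,b$ in the support of $\nu$ such that $\Gamma_a$ and $f^{-n}(\Gamma_b)$ cross transversally. We take these curves as local coordinate axes and keep only the nearby discs. This gives two non-zero weaves: $\nu_1$, made of graphs $\Gamma_a$ over $z$, and $\nu_2$, made of graphs $\Gamma'_b$ over $w$. All slopes are at most $1/10$, and $\Gamma_a$ meets $\Gamma'_b$ at exactly one point $x(a,b)$. The image of $\nu_1\otimes\nu_2$ under this map is $S_{\nu_1}\wedge S_{\nu_2}\le\mu$.

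If $\lambda_1>\lambda_2$, the vectors of exponent $\lambda_2$ form an invariant line field. So in all cases, by Corollary \ref{noline}, for almost every $(a,b)$ both tangent vectors at $x=x(a,b)$ have exponent $\lambda_1$. Put
$$\cA_r:=\{a'\mid x(a',b)\in B(x,r)\}\qquad\text{and}\qquad\mathcal B_r:=\{b'\mid x(a,b')\in B(x,r)\}.$$
Then $\nu_1(\cA_r)$ is the mass of $B(x,r)$ for the measure $S_{\nu_1}\wedge[\Gamma_b']\le T\wedge[\Gamma'_b]$. Besicovitch's differentiation theorem and Lemma \ref{slices} give $\nu_1(\cA_r)=r^{\beta+o(1)}$ for almost every $(a,b)$. The same holds for $\nu_2(\mathcal B_r)$.

The bound on the slopes implies that $x(a',b')\in B(x,Cr)$ for $a'\in\cA_r$ and $b'\in\mathcal B_r$. Hence $\mu(B(x,Cr))\ge r^{2\beta+o(1)}$ on a set of positive measure. The upper local dimension of $\mu$ is invariant under $f$, so by ergodicity it is at most $2\beta$ almost everywhere. Both assertions now follow from Theorem \ref{known} (ii).
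\end{proof}

\section{Woven currents}\label{woven}

Throughout this section we assume that an active weave exists. By Proposition \ref{equal} the exponents have a common value $\lambda$, and the maps $R_n$ of Theorem \ref{bdm} are linear.

\subsection{Invariant families of directions}

\begin{prop}\label{invweave}
There are an active weave $\nu_0$ and an $F$-invariant probability measure $m$ with $\pi_*m=\mu$ such that $m_{\nu_0}\ll m$, and $m$ gives no mass to the graph of any invariant line field.
\end{prop}

\begin{proof}
Start with an active weave $\nu$, and choose $r<1$ such that $K:=\{(a,x)\mid|z|\le r\}$ has measure $\Sigma(K)=2c>0$. Take a Pesin set $\hat P$ with $\hat\mu(\hat P)>1-c$. For each $n$, the pairs $(a,x)\in K$ such that $x=x_{-n}$ for some $\hat x\in\hat P$ have measure at least $c$.

For such a pair, $\psi_n(\Gamma_a)$ is parametrized by a disc of radius $\gtrsim e^{-n\eta}$, with first derivative $\gtrsim e^{-n\eta}$ at the centre and second derivative $\lesssim e^{2n\eta}$. The singular values of $R_n^{-1}$ lie between $C^{-1}e^{n(\lambda-\eta)}$ and $Ce^{n(\lambda+\eta)}$. So, in a ball of fixed size, the image of this curve under $R_n^{-1}$ is within $O(e^{-n(\lambda-7\eta)})$ of a line. Now $f^n=\psi_0^{-1}\circ R_n^{-1}\circ\psi_n$. Hence there are finitely many bidiscs $U_i$, independent of $n,a,x$, with the following property for large $n$. For some $i$, the point $x$ lies in a disc $D\subset\Gamma_a$ that $f^n$ maps biholomorphically onto a graph $\Gamma_{a'}$ of $U_i$, with $a'\in\cA$ and with $f^n(x)$ over $\{|z|\le1/2\}$.

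Set $\nu_{n,i}:=d^{-n}\int\sum_D\delta_{a'}\,\di\nu(a)$, where the sum is over all discs $D\subset\Gamma_a$ mapped biholomorphically onto a graph $\Gamma_{a'}$ of $U_i$. These discs are components of $\Gamma_a\cap f^{-n}(U_i)$, so they are disjoint. Therefore
$$S_{\nu_{n,i}}\le d^{-n}(f^n)_*S_\nu\le T\qquad\text{and}\qquad m_{\nu_{n,i}}\le(F^n)_*m_\nu.$$
In particular the masses of the $\nu_{n,i}$ are bounded. The sum over $i$ of the masses of $m_{\nu_{n,i}}$ over $\{|z|\le1/2\}$ is at least $c$.

We take Ces\`aro means in $n$ and pass to a subsequence. For some $i$, the limit of the means of $\nu_{n,i}$ is an active weave $\nu_0$. We have $m_{\nu_0}\le m'$, where $m'$ is the limit of the means of $(F^n)_*m_\nu$. The measure $m'$ is invariant, because $\pi_*m'\le\mu$ and $F$ is continuous outside the fibres over the critical set.

Let $\vartheta$ be the conditional expectation of $\di m_{\nu_0}/\di m'$ with respect to the invariant sets. The measure $\vartheta m'$ is invariant, satisfies $m_{\nu_0}\ll\vartheta m'$, and agrees with $m_{\nu_0}$ on invariant sets. By ergodicity it projects to a multiple of $\mu$. We normalize it to get $m$, and Corollary \ref{noline} gives the last assertion.
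\end{proof}

An \emph{invariant conformal structure} is a Borel family of Hermitian metrics on the tangent spaces for which $D_xf$ is almost everywhere a similarity.

\begin{lm}\label{cases}
At least one of the following holds.
\begin{enumerate}
\item[(a)] The measures $m_x$ are absolutely continuous on the fibres of $Z$.
\item[(b)] There is an invariant Borel family $W(x)$ of $N\ge2$ directions, and there is an invariant conformal structure.
\item[(c)] There is an invariant Borel family $W(x)$ of $N=2$ directions which contains no invariant line field.
\end{enumerate}
\end{lm}

\begin{proof}
By Theorem \ref{known} (iii), the family $m_x$ is invariant. By ergodicity, its numerical invariants are almost everywhere constant. Recall that a probability measure on $\Pb^1$ with no atom of mass at least $1/2$ has a conformal barycentre \cite{DE86}. This is a Hermitian metric up to scale, depending equivariantly on the measure.

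Suppose that $m_x$ has atoms, and let $W(x)$ be the set of those of maximal mass. By Proposition \ref{invweave}, $W$ contains no invariant line field, so $N\ge2$. If $N=2$ we are in case (c). If $N\ge3$, the barycentre of the uniform measure on $W(x)$ gives case (b).

Suppose that $m_x$ has no atoms. Its barycentre is an invariant conformal structure, which makes the fibre a round sphere. If $m_x$ is the area measure, we are in case (a). Otherwise, consider the first non-zero component of $m_x$ in spherical harmonics of degree $j\ge1$. As a representation of $\mathrm{SU}(2)$, these harmonics are the binary forms of degree $2j$. We let $W(x)$ be the set of roots of this form (its Maxwell poles). Since $m_x$ is real, $W(x)$ is stable under the antipodal map. So $N\ge2$, and we are in case (b).
\end{proof}

\subsection{Invariant webs}

The first of the next two propositions is an elementary form of the invariance principle, compare \cite{AV10}.

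\begin{prop}\label{holo}
In cases (b) and (c), there are a ball $B$ with $\mu(B)>0$ and $N$ holomorphic line fields on $B$ whose values form $W(y)$ for $\mu$-almost every $y\in B$.
\end{prop}

\begin{proof}
We split the argument into three steps.

\smallskip

\textbf{Step 1}: along a subsequence independent of $\hat x$, the distance between $W(h_n(y))$ and $W(x_{-n})$ tends to $0$, for almost every $\hat x$ and $\mu$-almost every $y$ near $x_0$.

Let $K$ be a compact set with $\mu(K)>1-\ep$ on which $W$ is continuous, and let $\hat P$ be a Pesin set. Given $x_0$, each preimage $x_{-n}$ has probability $d^{-2n}$. The corresponding branches have disjoint images and multiply $\mu$ by $d^{-2n}$. Hence
$$(\hat\mu\otimes\mu)\big\{(\hat x,y)\mid\hat x\in\hat P,\ y\in B(x_0,\rho/2),\ h_n(y)\notin K\big\}\le\ep.$$
We also have $\hat\mu\{x_{-n}\notin K\}\le\ep$, and $h_n(y)$ is exponentially close to $x_{-n}$. So the distance tends to $0$ in measure, and we conclude by a diagonal extraction.

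\smallskip

\textbf{Step 2}: for almost every $\hat x$, some direction of $W(x_0)$ extends near $x_0$ to a holomorphic line field contained in $W$ almost everywhere. In case (b), all of them do.

Put $A_n:=D_{x_0}h_n$ and $\iota_n(y):=(D_{x_{-n}}\psi_n)^{-1}D_{h_n(y)}\psi_n$. Since $R_n$ is linear, we have $\iota_n(y)\circ D_yh_n=A_n\circ\iota_0(y)$. By \eqref{cauchy}, $\iota_n(y)$ tends to the identity in local coordinates. So Step 1 gives
\begin{equation}\label{close}
\mathrm{dist}\big(A_n\,\iota_0(y)W(y),\,A_nW(x_0)\big)\longrightarrow0.
\end{equation}
By Fatou's lemma and the invariance of $\hat\mu$, any finite Borel function of $x_{-n}$ is bounded along a further subsequence, which depends only on $\hat x$.

In case (b), we apply this to the distortion of the conformal structure with respect to $\omega$. The maps $A_n$ then have bounded distortion, and \eqref{close} gives $\iota_0(y)W(y)=W(x_0)$.

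In case (c), we make the angle between the two directions of $W(x_{-n})$ bounded below. Let $e,e'$ be unit vectors spanning the directions of $W(x_0)$. After another extraction and a relabelling, we have $\|A_ne\|\le\|A_ne'\|$. The angle between $A_n(e+te')$ and $A_ne$ is then $\gtrsim\min\{1,|t|\}$. By \eqref{close}, the direction of $e$ belongs to $\iota_0(y)W(y)$.

In both cases the required fields are the images of constant directions under $\iota_0(y)^{-1}$.

\smallskip

\textbf{Step 3}: all the directions extend.

Let $W'(x)\subset W(x)$ be the set of directions which extend as in Step 2. Two distinct holomorphic line fields on a ball agree only on a $\mu$-null set. So a ball of positive measure carries at most $N$ such fields, and $W'$ is measurable. It is invariant and non-empty. In case (c) it cannot consist of a single direction. Thus $W'=W$, and we take for $B$ a small ball around a typical point.
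\end{proof}

\begin{prop}\label{alg}
In cases (b) and (c), the map $f$ preserves a web.
\end{prop}

\begin{proof}
Let $Y_0\subset\pi^{-1}(B)$ be the union of the graphs given by Proposition \ref{holo}. Take a test function $\chi\ge0$ on $B$, equal to $1$ on a ball $B_1$ of positive measure, and put
$$\Xi_n:=d^{-2n}(F^n)_*(\chi[Y_0]).$$

\textbf{Claim 1.} The currents $\Xi_n$ have bounded mass, and their limit values are closed.

We treat each line field separately. Let $v$ be a holomorphic vector field spanning it, and let $s_n:=[Df^n(v)]$, a meromorphic map from $B$ to $Z$. Let $\Omega$ be the curvature form of the dual of the tautological bundle of $Z$, plus $C\pi^*\omega$. It is K\"ahler for large $C$. The function
$$u_n:=\log\|Df^n(v)\|+C(d^nG-g\circ f^n)$$
is plurisubharmonic, with $\ddc u_n\ge s_n^*\Omega$. The functions $d^{-n}u_n$ are locally bounded above, and they are bounded below at a $\mu$-typical point. So they are bounded in $L^1_{\rm loc}$. The form $(f^n)^*\omega$ has a potential of size $O(d^n)$. On compact subsets of $B$, the Chern--Levine--Nirenberg inequality therefore gives
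$$\int s_n^*\Omega\wedge\omega\lesssim d^n\qquad\text{and}\qquad\int s_n^*(\Omega\wedge\pi^*\omega)\lesssim d^{2n}.$$
The group $H^4(Z,\mathbb R)$ is spanned by the classes of $\Omega\wedge\pi^*\omega$ and $\pi^*\omega^2$. So $\Omega^2$ is a combination of these two forms plus $\ddc\Phi$, with $\Phi$ smooth. By Stokes' formula on the graph of $s_n$, we have $\int\chi\,s_n^*\ddc\Phi=\int\ddc\chi\wedge s_n^*\Phi=O(d^n)$. Thus $\int\chi\,s_n^*\Omega^2\lesssim d^{2n}$, and this holds for every test function. Finally, for a smooth $3$-form $\varphi$ on $Z$, the Cauchy--Schwarz inequality gives $|\int\di\chi\wedge s_n^*\varphi|\lesssim(d^nd^{2n})^{1/2}=o(d^{2n})$. This proves Claim 1.

\smallskip

\textbf{Claim 2.} There are a ball $B_2$ of positive measure and $c>0$ such that $\Xi_n\ge c[Y_0]$ over $B_2$ for large $n$.

Choose a Pesin set $\hat P$ and a ball $B_2\Subset B_1$ of radius less than $\rho/4$ such that $\hat P\cap\{x_0\in B_2\}$ has positive measure. By mixing, the same holds for $\hat P\cap\{x_0\in B_2,\ x_{-n}\in B_2\}$, uniformly for large $n$. So at least $cd^{2n}$ inverse branches $h$ of $f^n$ send $B_2$ into $B_1$. For each of them, $F^n$ maps the fibre of $Y_0$ over $h(y)$ onto the fibre over $y$ for $\mu$-almost every $y\in B_2$. As $\mu$ does not charge analytic sets, this holds for every $y\in B_2$. Claim 2 follows.

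\smallskip

Let $\Xi$ be a limit value of $\Xi_n$. By Siu's theorem \cite{Siu74}, the points where its Lelong number is at least $c$ form a proper algebraic subset of $Z$. So each of the $N$ graphs over $B_2$ lies in an irreducible algebraic surface $Y_i$ dominating $\Pb^2$.

Let $m_W$ be the invariant measure over $\mu$ which is uniform on $W(x)$ in each fibre. It charges each $Y_i$, and it gives no mass to the intersection of two distinct irreducible surfaces. By Poincar\'e's recurrence theorem, each $Y_i$ is periodic under $F$. The union of their orbits is an invariant web.
\end{proof}

\subsection{Latt\`es maps}

The remaining case is handled by a count of tubes, in the style of Marstrand's projection theorem \cite{Mat95}.

\begin{prop}\label{lattes}
In case (a), $f$ is a Latt\`es map.
\end{prop}

\begin{proof}
By Theorem \ref{known} (i), it is enough to show that $\beta\ge2$. Suppose that $\beta<2$, and fix $\ep>0$ with $8\ep<\min\{\beta,2-\beta\}$. We work with the weave $\nu=\nu_0$, and we describe directions by the slope $p=a'(z)$. Since $m_\nu\ll m$, the measure $m_\nu$ has a density with respect to $\mu\otimes\Leb$.

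Choose a set $E_1$ of pairs, of positive measure and lying over a compact subset of $\D$, on which this density is bounded. Let $\sigma_a'$ be the restriction of $\sigma_a$ to $\{x\mid(a,x)\in E_1\}$. By Lemma \ref{slices}, Proposition \ref{equal} and Besicovitch's theorem, there is $E\subset E_1$ with $\Sigma(E)>0$ such that
$$r^{\beta+\ep}\le\sigma'_a(B(x,r))\le r^{\beta-\ep}\qquad\text{and}\qquad r^{2\beta+\ep}\le\mu(B(x,r))\le r^{2\beta-\ep}$$
for all $(a,x)\in E$ and all $r$ below a fixed bound.

Cut the bidisc into cubes $Q$ of side $r^2$, and the plane of slopes into squares $P$ of side $r$. The projection of $E$ meets $O(r^{-4\beta-2\ep})$ cubes. In each of them fix a point $x_Q=(z_Q,w_Q)$ of this projection. For a large constant $C$, consider the tubes
$$\mathcal T(Q,p):=\big\{(z,w)\in B(x_Q,Cr)\ \big|\ |w-w_Q-p(z-z_Q)|\le Cr^2\big\}.$$
Let $E(Q,P)$ be the set of $(a,x)\in E$ with $x\in Q$ and slope in $P$, and let $\cA(Q,P)$ be its projection to $\cA$. We have
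$$\Sigma(E(Q,P))\lesssim\nu(\cA(Q,P))\,r^{2\beta-2\ep}.$$
For $(a,x)\in E(Q,P)$ and any $p\in P$, the disc $\Gamma_a\cap B(x,r)$ lies in $\mathcal T(Q,p)$, and its slopes are within $O(r)$ of $p$. The bound on the density gives
$$\nu(\cA(Q,P))\,r^{\beta+\ep}\lesssim r^2\mu(\mathcal T(Q,p)).$$
We combine the two inequalities, average over $p\in P$, and sum over $P$. The slopes are bounded, so Fubini's theorem yields
\begin{align*}
\sum_P\Sigma(E(Q,P))&\lesssim r^{\beta-3\ep}\int_{|p|\le C}\mu(\mathcal T(Q,p))\,\di\Leb(p)\\
&\lesssim r^{\beta-3\ep}\int_{B(x_Q,Cr)}\min\Big\{1,\frac{r^4}{|y-x_Q|^2}\Big\}\,\di\mu(y)\lesssim r^{\beta-6\ep}\big(r^{4\beta}+r^{2\beta+2}\big).
\end{align*}
In the last step we used dyadic shells with radii between $r^2$ and $Cr$. Summing over $Q$, we get $\Sigma(E)\lesssim r^{-8\ep}(r^\beta+r^{2-\beta})$. Letting $r\to0$ contradicts $\Sigma(E)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
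By Section \ref{weaves} there is an active weave, so $\lambda_1=\lambda_2$ by Proposition \ref{equal}. The cases of Lemma \ref{cases} are covered by Propositions \ref{alg} and \ref{lattes}.
\end{proof}

\section{Currents with vanishing self-intersection}\label{isot}

We now reduce Theorem \ref{main2} to Theorem \ref{main1}. The discs will come from the following lemma.

\begin{lm}\label{foliated}
Let $\Theta\le T$ be a positive closed current on a chart with coordinates $(z,w)$, and put $\tau_s(z,w):=(z,w+s)$. If $\Theta\wedge\tau_s^*\Theta=0$ for all small $s\in\C$ and $\Theta\wedge T\ne0$, then an active weave exists.
\end{lm}

\begin{proof}
We work near a point of the support of $\Theta\wedge T$. Let $u$ be a potential of $\Theta$, which is continuous. Let $\tilde u$ be its convolution in the variable $w$ with a smooth function $\kappa\ge0$ of small support, positive at $0$. Put
$$\tilde\Theta:=\ddc\tilde u,\qquad\sa:=\tilde u_{z\bar z},\qquad\sB:=\tilde u_{z\bar w},\qquad\sC:=\tilde u_{w\bar w}.$$
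Then $\sa$ is a measure, while $\sC$ and its derivatives in $w,\bar w$ are continuous. The regularizations of $\tilde u$ satisfy $|\sB|^2\le\sa\sC$, so $\sB\in L^2_{\rm loc}$.

The hypothesis gives $\Theta\wedge\tilde\Theta=0$ and $\tilde\Theta\wedge\tau_s^*\tilde\Theta=0$ for small $s$. By regularization, the second identity reads
$$\sa\,\sC^s+\sa^s\sC=2\,\mathrm{Re}\big(\sB\,\overline{\sB^s}\big),$$
where the superscript denotes translation by $\tau_s$. On the open set $O:=\{\sC>0\}$, put $t:=-\sB/\sC\in L^2_{\rm loc}$. For $s=0$ we get $\sa=|t|^2\sC$ on $O$. For general $s$ we then get $\sC\,\sC^s|t-t^s|^2=0$. So $t$ locally depends only on $z$.

The relations $\sB_w=\sC_z$ and $\sB_{\bar z}=\sa_{\bar w}$ become
$$\sC_z=-t\,\sC_w\qquad\text{and}\qquad(t\sC)_{\bar z}=-|t|^2\sC_{\bar w}.$$
The first one shows that $\sC$ is locally in $W^{1,2}$, with $\sC_{\bar z}=-\bar t\,\sC_{\bar w}$. Since $1/\sC$ is continuous and in $W^{1,2}_{\rm loc}(O)$, the product rule applies to $t=(t\sC)/\sC$, and it gives $t_{\bar z}=0$.

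Thus $\gamma:=\di w-t\,\di z$ defines a holomorphic foliation of $O$, the function $\sC$ is constant on its leaves, and $\tilde\Theta$ is a positive continuous multiple of $i\gamma\wedge\bar\gamma$. As $\Theta\wedge\tilde\Theta=0$, the closed current $\Theta$ is directed by this foliation. So it is locally an integral of leaves in $O$. If $\Theta\wedge T$ charges $O$, we have found an active weave.

Otherwise, take continuous functions $\theta_j\ge0$, vanishing near $0$ and increasing to $\mathbf 1_{(0,\infty)}$. The currents $\theta_j(\sC)\Theta$ are closed, and their intersection with $T$ is zero. So the same holds for their limit $\mathbf 1_O\Theta$. Hence $\Theta':=\Theta-\mathbf 1_O\Theta$ is positive and closed, and $\Theta'\wedge T\ne0$. The measure $u_{w\bar w}$ is carried by $O$, because $\sC(z,w)>0$ whenever $u(z,\cdot)$ is not harmonic near $w$. So the coefficient of $\di w\wedge\di\bar w$ in $\Theta'$ vanishes. It follows that $\Theta'$ is an integral of discs $\{z=\mathrm{const}\}$, which again gives an active weave.
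\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $S=\ddc u$ on a chart. Write $S\wedge T=\varphi\mu$ with $0\le\varphi\le1$. Choose a ball $B_1$ charged by $\varphi\mu$, and a test function $\chi\ge0$ equal to $1$ near $\overline{B_1}$. Let $\tau_\xi$ be the translation by $\xi\in\C^2$. Since $S\wedge S=0$, Lemma \ref{holder} gives $\alpha>0$ such that
\begin{equation}\label{translate}
\int\chi\,S\wedge\tau_\xi^*S=\int(u\circ\tau_\xi-u)\,\ddc\chi\wedge S\lesssim|\xi|^\alpha.
\end{equation}

\textbf{Step 1}: choice of inverse branches.

Take a Pesin set $\hat P$ and concentric balls $B'\Subset B''\Subset B$ of radii less than $\rho/4$, such that $\hat P\cap\{x_0\in B'\}$ has positive measure. Consider the branches $h=h_n$ on $B$ given by the orbits of this set with $x_{-n}\in B_1$. For large $n$, their images lie in $\{\chi=1\}$. Put $\Theta_h:=d^nh^*S\le T$. By mixing,
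$$d^{-2n}\sum_h(\Theta_h\wedge T)(B')=\sum_h\int_{h(B')}\varphi\,\di\mu\ge\int_{\hat P\cap\{x_0\in B'\}}(\mathbf 1_{B_1}\varphi)(x_{-n})\,\di\hat\mu\ge2c$$
for some $c>0$ and all large $n$. There are at most $d^{2n}$ branches, and each mass $(\Theta_h\wedge T)(B')$ is at most $1$. So a family $\mathcal H_n$ of at least $cd^{2n}$ branches satisfies $(\Theta_h\wedge T)(B')\ge c$.

\smallskip

\textbf{Step 2}: rescaling the translations.

Let $h\in\mathcal H_n$, and let $e$ be one of the two coordinate vector fields of the chart. By \eqref{cauchy}, in the coordinate $\zeta=\psi_0(y)$ we have
$$h^*e=(D_\zeta R_n)^{-1}\,D_{x_{-n}}\psi_n(e)+O\big(e^{n(\lambda_1-\lambda_2+5\eta)}\big).$$
The main term is a polynomial vector field of bounded degree. We choose $e=e_h$ so that its largest coefficient has modulus $M_h\gtrsim e^{n(\lambda_1-2\eta)}$. The error term is then $o(M_h)$. So the fields $V_h:=M_h^{-1}h^*e_h$ are uniformly bounded on $B$, and none of their limit values as $n\to\infty$ vanishes identically.

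Let $\phi^h_s$ be the flow of $V_h$. It is defined on $B''$ for $|s|\le s_0$, with $s_0$ independent of $h$. We have $h\circ\phi_s^h=\tau_{se_h/M_h}\circ h$. Put
$$D(h):=\int_{|s|\le s_0}\Big(\int_{B''}\Theta_h\wedge(\phi^h_s)^*\Theta_h\Big)\frac{\di\Leb(s)}{|s|^2}.$$
The measure $\di\Leb(s)/|s|^2$ is invariant under dilations, and the sets $h(B'')$ are disjoint. So \eqref{translate} gives, for large $n$,
$$d^{-2n}\sum_{h\in\mathcal H_n}D(h)\lesssim\int_{|s|\le e^{-n\lambda_1/2}}|s|^{\alpha-2}\,\di\Leb(s)\longrightarrow0.$$

\textbf{Step 3}: passing to the limit.

By Steps 1 and 2, we can pick one branch $h\in\mathcal H_n$ for each large $n$ in such a way that $D(h)\to0$. Along a subsequence, $V_h$ converges to a field $V\not\equiv0$ with flow $\phi_s$. By Lemma \ref{holder}, we may also assume that suitable potentials of $\Theta_h$ converge locally uniformly. The limit current $\Theta\le T$ satisfies $(\Theta\wedge T)(\overline{B'})\ge c$. By Fatou's lemma, $\Theta\wedge\phi_s^*\Theta=0$ on $B''$ for almost every $|s|<s_0$, hence for all of them by continuity.

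The zero set of $V$ is $\mu$-null. So the support of $\Theta\wedge T$ contains a point of $B''$ near which $V=\partial/\partial w$ in suitable coordinates. Lemma \ref{foliated} provides an active weave, and Theorem \ref{main1} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
By Theorem \ref{main1}, no weave is active. Since $\sigma_a$ depends continuously on $a$, it vanishes for every $a$ in the support of a weave. Lemma \ref{normal} then bounds the derivatives of $f^n|_{\Gamma_a}$ locally uniformly, which gives (i).

An isolated intersection of two discs persists for nearby discs. It would therefore give two weaves with $0\ne S_\nu\wedge S_{\nu'}\le S_\nu\wedge T$. This proves (ii).

For (iii), note that $T\wedge T\ne0$ on an open set meeting $J_2$. So $T$ is not uniformly woven there, by Theorem \ref{main1}. If $T=\sum_jS_j$ there, with $S_j$ positive closed and $S_j\wedge S_j=0$, then Theorem \ref{main2} gives $T\wedge T=\sum_jS_j\wedge T=0$, which is impossible.
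\end{proof}

\end{document}
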